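\documentclass[11pt, oneside]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\e}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Per}{\mathrm{Per}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\geucl}{g_{\mathbb{E}}}

\title{Arbitrary Brill-Lindquist configurations and their limits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benko and Stavrov Allen realized a smooth charged dust cloud as the intrinsic flat limit of Brill-Lindquist metrics whose point sources sit on cubic lattices and carry almost prescribed weights. We show that weak convergence of the sources is enough. Nothing is assumed about their separation, their relative sizes or the rate of convergence, the cloud only needs to have continuous potentials, and volumes converge as well. The main ingredient is a volume estimate of sharp order for gravity wells outside of horizons. When the cloud is empty we obtain pointed intrinsic flat stability of the Positive Mass Theorem for all geometrostatic manifolds. When the cloud is smooth and has no horizon of its own we prove that the microscopic horizons are outermost.
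\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivation}
A dust cloud stands in for a large number of small bodies whose individual positions we do not know. This is a sound idealization only if the geometry generated by the bodies is determined, approximately, by their coarse distribution. Benko and Stavrov Allen \cite{BS} confirmed this for time-symmetric initial data in which the bodies form a cubic lattice. Actual bodies form binaries, clusters and clusters of clusters, and the gravitational field near a cluster can be strong however small its mass is. In this paper we prove that no arrangement of the bodies can affect the limit.

\subsection{Brill-Lindquist metrics and charged dust clouds}
For a non-negative measure $\alpha$ on $\R^3$ let $I\alpha(x)=\int |x-y|^{-1}d\alpha(y)$. A pair of finite, compactly supported, non-negative measures $(\alpha,\beta)$ determines the metric
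$$g=(\chi\psi)^2\geucl=u^4\geucl,\qquad \chi=1+I\alpha,\quad \psi=1+I\beta,\quad u=\sqrt{\chi\psi}.$$
We call $(\alpha,\beta)$ a \emph{Brill-Lindquist configuration} \cite{BL} if $\alpha=\sum\alpha_i\delta_{p_i}$ and $\beta=\sum\beta_i\delta_{p_i}$ are finite sums. Extreme sources, those with $\alpha_i\beta_i=0$, are allowed. We call $(\alpha,\beta)$ a \emph{charged dust cloud} if $\chi$ and $\psi$ are finite and continuous. This includes the smooth clouds of \cite{BS}, densities in $L^p$ with $p>3/2$, and thin shells.

A geometric mean of positive superharmonic functions is superharmonic, and so Brill-Lindquist metrics belong to the following class.

\begin{definition}
A superharmonic function $u:\R^3\to[1,\infty]$ is \emph{admissible} if it is smooth outside of a finite, possibly empty, set $\P$, if $\liminf_{x\to p}|x-p|^{1/2}u(x)>0$ for all $p\in\P$, and if $\partial^l(u-1)=O(|x|^{-1-l})$ at infinity for $l\le2$.
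\end{definition}

For admissible $u$ the metric $g=u^4\geucl$ on $\R^3\smallsetminus\P$ is complete and has non-negative scalar curvature. We have $u=1+I\mu$ with $\mu=-\frac1{4\pi}\Delta u$, and the ADM mass is $m=2\mu(\R^3)$.

\begin{definition}
A \emph{cell} is a compact region of $\R^3$ bounded by a closed, connected, embedded minimal surface of $(\R^3\smallsetminus\P,g)$. The union $K$ of all cells is the \emph{trapped region}, and $M=\R^3\smallsetminus(K\cup\P)$ is the \emph{exterior region}.
\end{definition}

\subsection{Earlier work and the difficulties in going further}
In \cite[Theorem 1.16]{BS} the cloud is smooth, the sources are the centers of a lattice of cubes of side $D/n$, and each weight agrees with the corresponding term of a Riemann sum up to $O(n^{-4})$. Each non-extreme source then has its own horizon. The regions outside of these horizons, suitably truncated, converge to the cloud in the intrinsic flat sense of Sormani and Wenger \cite{SW}. Korzy\'nski \cite{Ko} treats irregular configurations on $S^3$ and obtains point-wise estimates on the conformal factor away from the sources.

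The case of the empty cloud is an instance of the conjecture of Lee and Sormani \cite{LS} on stability of the Positive Mass Theorem; see \cite{So} for a recent survey. For Brill-Lindquist metrics it was proven by Sormani and Stavrov Allen \cite{SS}, assuming that the total mass is negligible compared to the least distance between sources and that the sources accumulate in a restricted way. Dong and Song \cite{DS} prove stability for general manifolds after excising regions of small boundary area, with no bound on the excised volume. For conformal metrics of non-negative scalar curvature, Allen, Tian and Wang \cite{ATW} obtain convergence away from small sets under a uniform integrability assumption on volume.

Two difficulties appear once separation is dropped. First, horizons no longer belong to individual sources. Place two uncharged sources of weight $a$ at $0$ and $a^2e$, where $|e|=1$. In the variable $y=x/a^2$ the metric is $(a+|y|^{-1}+|y-e|^{-1})^4\geucl$. The mass $4a$ tends to zero with $a$, yet a region of unit size persists behind a neck which surrounds both sources. We therefore cut along all microscopic minimal surfaces, whatever they enclose. Second, nested clusters produce gravity wells which may branch any number of times before a horizon is reached. We have to show that such a tree of wells has small volume. This occupies most of the paper.

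\subsection{Our main results}
Weak convergence of measures is tested against bounded continuous functions. Our results concern sequences $g_n=u_n^4\geucl$ and limits $g=u^4\geucl$ such that
\begin{equation}\label{H}\tag{H}
\begin{gathered}
u_n=1+I\mu_n \text{ are admissible},\qquad \mu_n\to\mu \text{ weakly},\\
u=1+I\mu \text{ is finite, continuous and tends to $1$ at infinity}.
\end{gathered}
\end{equation}
\emph{Condition \eqref{H} holds whenever Brill-Lindquist configurations $(\alpha_n,\beta_n)$ converge weakly to a charged dust cloud $(\alpha,\beta)$}; see Lemma \ref{pointwise}. The first theorem separates microscopic horizons from macroscopic ones.

\begin{theorem}\label{thm-cells}
Assume \eqref{H}. There is $r_0>0$, depending only on $u$, with the following property. Call a cell of $g_n$ \emph{small} if its Euclidean diameter is less than $r_0$. Then the diameters of the small cells tend to zero uniformly as $n\to\infty$. For large $n$ their union $K_n$ is a disjoint union of cells which is locally finite in $\R^3\smallsetminus\P_n$.
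\end{theorem}

Fix $R\in(0,\infty]$ and let $B_R$ be the Euclidean ball about the origin, with $B_\infty=\R^3$. If $R$ is finite we assume that $u_n\to u$ uniformly near $\partial B_R$, as happens when all point sources lie in a fixed smaller ball. Define
$$\V_{n,R}=B_R\smallsetminus(K_n\cup\P_n).$$
Let $d_n$ and $d$ be the length distances of $(\V_{n,R},g_n)$ and $(B_R,g)$. Base points must be kept from falling down a well, and so we call a sequence $x_n\to x$ \emph{regular} if $u_n(x_n)\to u(x)$. Every point is the limit of a regular sequence.

\begin{theorem}\label{thm-main}
Let $(\alpha_n,\beta_n)$ be any Brill-Lindquist configurations which converge weakly to a charged dust cloud or, more generally, assume \eqref{H}. Let $o_n\to o\in B_R$ be regular. Then $o_n\in\V_{n,R}$ for large $n$, and the balls
$$\B_n=\{x\in\V_{n,R}\,|\,d_n(o_n,x)<L\},\qquad \B=\{x\in B_R\,|\,d(o,x)<L\}$$
satisfy
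$$d_{\mathcal{IF}}\big((\B_n,d_n),(\B,d)\big)\to0\quad\text{and}\quad \Vol_{g_n}(\B_n)\to\Vol_g(\B).$$
This holds for every $L>0$ for which the balls are integral current spaces, as they are for almost every $L$. If $\B=B_R$ then $d_n$ may be replaced, under the same proviso, by the length distance of $(\B_n,g_n)$.
\end{theorem}

For example, the theorem applies almost surely to equal uncharged sources sampled independently from an uncharged cloud.

\begin{remark}
Theorem \ref{thm-main} contains both parts of \cite[Theorem 1.16]{BS}. In that setting $u_n\to u$ uniformly outside of the balls of radius $D/n^2$ about the sources \cite[Proposition 4.1]{BS}, so $o_n=0$ is regular. By \eqref{high} below each small cell lies in one of these balls, and by \cite[Theorem 1.12]{BS} our $\V_{n,R}$ coincides with theirs. Without deep wells take $L$ larger than all the diameters, and with deep wells take $L=R'$.
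\end{remark}

If $m_n\to0$ then \eqref{H} holds with $u=1$, and by Proposition \ref{structure} all cells are eventually small. After a translation we obtain the theorem of \cite{SS} with both of its additional hypotheses removed.

\begin{corollary}
Let $u_n$ be admissible with ADM masses $m_n\to0$, and let $u_n(o_n)\to1$. For almost every $L$ the balls of radius $L$ about $o_n$ in the exterior regions $(M_n,g_n)$ converge to the Euclidean ball of radius $L$ in the intrinsic flat sense, and their volumes converge.
\end{corollary}

The estimate behind these results is the following.

\begin{theorem}\label{thm-volume}
There is a universal constant $C$ such that for every admissible $u$, every $o\notin\P$ and every $L>0$ the set $G=\{x\in M\,|\,d_g(o,x)<L\}$ satisfies
$$\int_G(u-1)^6\,dx\le Cm^2L\quad\text{and}\quad \Vol_g(G)\le\tfrac{4\pi}3L^3+CmL^2+Cm^2L.$$
\end{theorem}

For $L\ge m$ the order $m^2L$ is attained by balls in the cylindrical end of an extreme Reissner-Nordstr\"om metric.

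The horizons in \cite{BS} are not claimed to be outermost. We show that for smooth clouds the only possible obstruction is a horizon of the cloud itself.

\begin{theorem}\label{thm-outermost}
Assume \eqref{H} with $u$ smooth and admissible. Any neighborhood of the trapped region of $g$ contains, for large $n$, all cells of $g_n$ which are not small. In particular, if $g$ has no closed minimal surface then $\V_{n,\infty}$ is the exterior region of $g_n$ for large $n$.
\end{theorem}

\subsection{Conclusions}
Outside of microscopic horizons and within bounded distance of an observer, the intrinsic flat limit depends only on the weak limit of the sources. We do not treat limits with discontinuous conformal factors, and we make no claim about space-time evolutions.

Section \ref{sec-factors} collects facts about conformal factors and Section \ref{sec-cells} proves Theorem \ref{thm-cells}. Sections \ref{sec-bubbles} and \ref{sec-volume} prove Theorem \ref{thm-volume}. Theorems \ref{thm-main} and \ref{thm-outermost} are proven in Sections \ref{sec-IF} and \ref{sec-outermost}.

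\section{Conformal factors: point-wise behavior}\label{sec-factors}

Unless stated otherwise, balls, diameters, volumes $|E|$, areas $|\Sigma|$ and integrals are Euclidean. So are the unit normal $N$, the second fundamental form $A=\nabla N$, the mean curvature $H=\mathrm{tr}A$ and the Gauss curvature $\kappa$ of a surface. We write $D$ for ambient and $\nabla$ for tangential derivatives. Positive constants $c,C$ are universal until Section \ref{sec-IF}.

\subsection{The conformal factor at a given scale}
For a positive superharmonic function $u=u_\infty+I\mu$, with $u_\infty\ge0$ constant, define
$$U(x,r)=u_\infty+\int\frac{d\mu(y)}{r+|x-y|},\qquad
\theta(x,r)=\frac1{U(x,r)}\int\frac{r\,d\mu(y)}{(r+|x-y|)^2},\qquad \rho=rU^2.$$
One should think of $\rho(x,r)$ as the size of $B(x,r)$ in the metric $g$. The quantity $\theta=-r\partial_r\log U\in[0,1]$ measures the strength of the field at this scale. To \emph{normalize at $(x,r)$} is to replace $u$ by $u(x+r\,\cdot)/U(x,r)$. This divides $g$-lengths by $\rho(x,r)$ and preserves $\theta$.

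\begin{lemma}\label{basic}\
\begin{enumerate}
\item We have $u\ge U(x,r)$ on $\bar B(x,r)$, and $U(x,r)$ increases to $u(x)$ as $r\to0$. Every path from $x$ to $\partial B(x,r)$ has $g$-length at least $\int_0^rU(x,s)^2ds$.
\item If $|x-x'|\le\Lambda r$ and $r/\Lambda\le r'\le\Lambda r$ then the values of each of $U,\theta,\rho$ at $(x,r)$ and $(x',r')$ are comparable, with constants depending only on $\Lambda$.
\item We have $U(x,r/2)\ge(1+\frac12\theta(x,r))U(x,r)$, and $U(x,r/q)\le(1+q\theta(x,r))U(x,r)$ for $q\ge1$.
\item We have $\int_0^1\|u\|_{L^{16}(\partial B(x,s))}\,ds\le CU(x,1)$.
\item Decreasing $u$ does not increase $U$.
\item If $u$ is admissible then $|\{u>1+t\}|\le C(m/t)^3$ and $\int_{\{u<1+t\}}|Du|^2\le2\pi mt$.
\end{enumerate}
\end{lemma}

\begin{proof}
Parts (1)--(3) follow by comparing kernels. For (4) take $x=0$. The $L^{16}(\partial B_s)$-norm of $|\cdot-y|^{-1}$ is at most $C\big||y|-s\big|^{-7/8}$ if $|y|\le2$, and at most $C/(1+|y|)$ otherwise. Apply Minkowski's inequality and integrate in $s$. Part (5) holds because $U(\cdot,r)$ is the convolution of $u$ with the probability density $-\frac1{4\pi}\Delta(r+|z|)^{-1}$. For (6) note that $E=\{u>1+t\}$ satisfies $t|E|\le\int_EI\mu\le Cm|E|^{2/3}$, and that $\int_{\{u=s\}}|Du|=4\pi\mu(\{u>s\})\le2\pi m$ at regular values $s>1$.
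\end{proof}

We use parts (1) and (2) without further comment. Where the field is weak, the metric is locally a multiple of a metric of small mass.

\begin{lemma}\label{localize}
If $u$ is admissible and $\theta=\theta(x,r)\le c$ then $u=av$ on $B(x,r)$, where $v$ is admissible with mass at most $C\theta r$ and $a$ is a constant with $1-C\theta\le a/U(x,r)\le1$.
\end{lemma}

\begin{proof}
Normalize at $(x,r)$. Let $\zeta$ be a cut-off function which equals $1$ on $B_3$, is supported in $B_4$, and is identically $0$ or $1$ near each point of $\P$. The formula for $\theta$ gives $\mu(B_4)\le25\theta$. It also shows that $h=u_\infty+I((1-\zeta)\mu)$, which is harmonic on $B_3$, satisfies $\|h-1\|_{C^2(B_2)}\le C\theta$.

Fix a cut-off function $\xi$ which equals $1$ on $B_{3/2}$ and is supported in $B_2$. Let $\Psi$ be the potential of a fixed smooth radial non-negative density which is supported in $B_3\smallsetminus B_1$ and equals $1$ on $B_2\smallsetminus B_{3/2}$. Then $\Psi$ is constant on $B_1$. For a large universal $C_1$ the function
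$$\tilde u=I(\zeta\mu)+1+\xi(h-1)+C_1\theta(\Psi-\Psi(0))$$
is superharmonic and equals $u$ on $B_1$. Its Laplacian has compact support and total mass at most $C\theta$, and it tends to $a=1-C_1\theta\Psi(0)$ at infinity. Take $v=\tilde u/a$.
\end{proof}

\subsection{Weakly convergent sequences}

\begin{lemma}\label{pointwise}
Assume \eqref{H}. Then $U_n\to U$ and $\theta_n\to\theta$ uniformly on $\R^3\times[r_1,r_2]$ for $0<r_1<r_2$. As $r\to0$ we have $U(\cdot,r)\to u$ and $\theta(\cdot,r)\to0$ uniformly. Moreover, $u_n\ge u-o(1)$ uniformly and $u_n\to u$ in $L^1_{\mathrm{loc}}$.

Condition \eqref{H} holds if Brill-Lindquist configurations converge weakly to a charged dust cloud.
\end{lemma}

\begin{proof}
Weak convergence is uniform over uniformly bounded, uniformly Lipschitz test functions, which gives the first claim. The second follows from Dini's Theorem on $\R^3\cup\{\infty\}$ and Lemma \ref{basic}(3). Since $u_n\ge U_n(\cdot,r)$ we get $u_n\ge u-o(1)$. The integrals of $u_n$ over any fixed ball converge to that of $u$, so $u_n\to u$ in $L^1_{\mathrm{loc}}$.

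For Brill-Lindquist configurations this argument applies to $\chi_n$ and $\psi_n$. Hence $\sqrt{\chi_n\psi_n}\to\sqrt{\chi\psi}$ in $L^1_{\mathrm{loc}}$, and $\mu_n\to\mu$ as distributions. The total masses $\mu_n(\R^3)=\frac12(\alpha_n+\beta_n)(\R^3)$ converge to $\mu(\R^3)$, and so the convergence is weak.
\end{proof}

In particular every point is the limit of a regular sequence. The next lemma says that most rays from such a sequence miss all the wells.

\begin{lemma}\label{rays}
Assume \eqref{H} and let $x_n\to x$ be regular. Then the functions
$$S_n(\omega)=\sup_{s\ge0}\,(u_n-u)_+(x_n+s\omega)$$
tend to zero in $L^1(S^2)$.
\end{lemma}

\begin{proof}
For fixed $r>0$ we have
$$u_n(z)\le1+\int\frac{d\mu_n(y)}{\max\{r,|z-y|\}}+\int_{B(z,r)}\frac{d\mu_n(y)}{|z-y|}.$$
The first two terms converge uniformly to a function which is at most $u$. Let $t=|y-x_n|$ and let $\vartheta$ be the angle between $y-x_n$ and $\omega$. Along the ray we have $|z-y|\ge t\sin\vartheta$, and
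$$\int_{S^2}\frac{\mathbf 1_{\{t\sin\vartheta<r\}}}{t\sin\vartheta}\,d\omega\le\frac Ct\min\Big\{1,\frac rt\Big\}\le C\Big(\frac1t-\frac1{r+t}\Big).$$
Thus $\limsup\int S_n\le C\lim\,(u_n(x_n)-U_n(x_n,r))=C(u(x)-U(x,r))$. Let $r\to0$.
\end{proof}

\section{Minimal Surfaces Associated to Clusters of Point Sources}\label{sec-cells}

Write $\Per(E;O)=\int_{\partial^*E\cap O}u^4$ for the $g$-perimeter of $E$ in $O$, and $\Per(E)=\Per(E;\R^3)$. Recall that
\begin{equation}\label{submod}
\Per(E\cap F)+\Per(E\cup F)\le\Per(E)+\Per(F).
\end{equation}
A bounded set $E$ is \emph{outward minimizing} if $\Per(E)\le\Per(F)$ for all bounded $F\supseteq E$. By \eqref{submod} it then satisfies
\begin{equation}\label{outward}
\Per(E\cap F)\le\Per(F)\quad\text{for all bounded }F.
\end{equation}

We rely on two published results. The first is due to Huisken and Ilmanen \cite[Lemma 4.1 and Main Theorem]{HI}. If $u$ is admissible and $\P=\emptyset$ then $K$ is a finite, possibly empty, disjoint union of cells diffeomorphic to balls. It is outward minimizing, it contains every closed minimal surface, and each component of $\partial K$ has $g$-area at most $16\pi m^2$.

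The second consists of the consequences of Simon's monotonicity identity \cite[Section 1]{Si2}. For a closed connected surface $\Sigma\subset\R^3$, all $y\in\R^3$ and all $r>0$,
\begin{gather}
(\diam\,\Sigma)^2\le C|\Sigma|\int_\Sigma H^2,\qquad
\frac{|\Sigma\cap B(y,r)|}{r^2}+\int_\Sigma\frac{((x-y)\cdot N)^2}{|x-y|^4}\le C\int_\Sigma H^2,\label{simon1}\\
\frac{|\Sigma\cap B(y,r)|}{r^2}+\int_{\Sigma\cap B(y,r)}H^2\ge c\quad\text{if }y\in\Sigma.\label{simon2}
\end{gather}

\subsection{The trapped region}

\begin{proposition}\label{structure}
Let $u$ be admissible. Every cell lies in a maximal cell. The maximal cells are disjoint and locally finite in $\R^3\smallsetminus\P$, and the boundary $\Sigma$ of each satisfies
\begin{equation}\label{cellbounds}
\int_\Sigma u^4\le16\pi m^2,\qquad\int_\Sigma|A|^2\le24\pi,\qquad\diam\,\Sigma\le Cm.
\end{equation}
For each compact $Z\subset\R^3\smallsetminus\P$ there is a smooth admissible $u'\le u$ of mass $m$ such that $u'=u$ on $Z$ and such that the trapped regions of $u'$ and $u$ agree on $Z$.
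\end{proposition}

\begin{proof}
Suppose first that $\P=\emptyset$. The stability inequality with test function $1$ and the Gauss-Bonnet Theorem give $\int|A_g|^2\,d\mathrm{area}_g\le8\pi$. By conformal invariance the trace-free part of $A$ has $\int|\mathring A|^2\le8\pi$. Since $|A|^2=2|\mathring A|^2+2\kappa$ we obtain the second bound in \eqref{cellbounds}, and the third follows from \eqref{simon1}.

In general let $u_T=\Phi_T\circ u$, where $\Phi_T$ is smooth, concave and non-decreasing, is the identity on $[0,T]$, and is eventually constant. For $T>1$ the function $u_T$ is smooth and admissible with mass $m$. Let $K^T$ be its trapped region. Take $s$ so small that the balls $B(p,s)$, $p\in\P$, are disjoint and that $u\ge a|x-p|^{-1/2}$ on them for some $a>0$. Call a set \emph{visible} if it is not contained in the union of these balls.

We claim there is $T_s$ such that for $T\ge T_s$ every visible component $\Sigma$ of $\partial K^T$ lies in $\{u<T_s\}$. If $\Sigma$ meets $B(p,2^{-k}s)$ then it crosses $k$ dyadic annuli about $p$. By \eqref{simon2} and \eqref{cellbounds}, in all but $C$ of them it has area at least $cr^2$, where $r$ is the radius of the annulus. If $T\ge a(2^{-k}s)^{-1/2}$ we obtain $ca^4(k-C)\le16\pi m^2$. Fix $k$ for which this fails, and let $T_s$ exceed both $a(2^{-k}s)^{-1/2}$ and the supremum of $u$ outside of $\bigcup B(p,2^{-k}s)$. This proves the claim.

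For $T,T'\ge T_s$ a visible component of $K^T$ is therefore a cell of both $u$ and $u_{T'}$. Hence the finitely many visible components of $K^T$ do not depend on $T\ge T_s$. Every visible cell of $u$ is a cell of $u_T$ for large $T$, and so it lies in one of them. All the claims follow by taking $s$ small.
\end{proof}

Fix a universal $\theta_1>0$ so small that, when $\theta(x,r)\le\theta_1$, Lemma \ref{localize} applies with $a\ge\frac12$ and all cells of $v$ have diameter less than $r/4$.

\begin{corollary}\label{hoop}
If $x$ lies in a cell of diameter $s$ then $\theta(x,2s)>\theta_1$.
\end{corollary}

\begin{proof}
Otherwise it is a cell of the function $v$ of Lemma \ref{localize} at $(x,2s)$, and $s<s/2$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-cells}}\label{proofcells}
By Lemma \ref{pointwise} we can choose $r_0$ so that $\theta(x,r)\le\theta_1/2$ for all $x$ and all $r\le2r_0$. For each $r_1>0$ and all large $n$, Corollary \ref{hoop} excludes cells of $g_n$ with diameter in $[r_1,r_0]$. This is the first claim.

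Now fix $r\le r_0$ and let $n$ be large. For any $x$ let $v$ be the function of Lemma \ref{localize} for $u_n$ at $(x,r)$. The small cells of $u_n$ which meet $B(x,r/2)$ are exactly the cells of $v$ which meet $B(x,r/2)$, because cells of either kind have diameter less than $r/4$. Proposition \ref{structure} applied to $v$ gives the second claim. \qed

\medbreak
If $x$ lies in a small cell of diameter $s\le r/2$ then Corollary \ref{hoop} and Lemma \ref{basic}(3) give $u_n(x)\ge U_n(x,s)\ge U_n(x,r)+\theta_1/2$. By Lemma \ref{pointwise} it follows that, for large $n$,
\begin{equation}\label{high}
u_n\ge u+\theta_1/4\quad\text{on }K_n\cup\P_n.
\end{equation}

\section{Area Minimizing Surfaces}\label{sec-bubbles}

The idea of Theorem \ref{thm-volume} is as follows. The exterior region can be swept out by surfaces of decreasing area, and at most $Cm^2$ of area is lost within the wells. Where little area is lost the surfaces are almost minimizing. Here we show that minimizing surfaces force wells to narrow at a definite rate, and to branch only along a single surface at most scales.

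Throughout this section $u$ is smooth, positive and superharmonic on $\R^3$, and $U(0,1)=1$. Thus $u\ge1$ on $B_1$. A set $F$ is called a \emph{bubble} if it minimizes $\Per(F)+\int_Fh\,dx$ under compactly supported changes in $B_1$, for some smooth $h$ with $|h|+|Dh|\le1$. By standard regularity theory \cite{Si1, Mo} the surface $\Sigma=\partial F\cap B_1$ is smooth and embedded.

\subsection{Density estimates}

\begin{lemma}\label{degiorgi}
Suppose that $\Per(E\cap B(x,s))\le3\int_{E\cap\partial B(x,s)}u^4$ for almost every $s<r$. If $|E\cap B(x,r/2)|>0$ then $|E\cap B(x,r)|\ge cr^3$.
\end{lemma}

\begin{proof}
We use De Giorgi's iteration. Normalize at $(x,r)$, and put $s_k=\frac12+2^{-k-1}$ and $V_k=|E\cap B_{s_k}|$. By Lemma \ref{basic}(4) there is $s\in(s_{k+1},s_k)$ at which the hypothesis holds, $\|u\|_{L^{16}(\partial B_s)}\le C2^k$ and $|E\cap\partial B_s|\le C2^kV_k$. The isoperimetric and H\"older inequalities give $V_{k+1}^{2/3}\le C2^{4k}(2^kV_k)^{3/4}$, and hence $V_{k+1}\le C2^{8k}V_k^{9/8}$. If $V_0$ is small this forces $V_k\to0$.
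\end{proof}

\begin{lemma}\label{density}
There is a universal $\gamma\in(0,1)$ such that the following hold for every bubble $F$, whenever $x\in\Sigma$ and $B(x,2r)\subseteq B_1$.
\begin{enumerate}
\item Both $B(x,r)\cap F$ and $B(x,r)\smallsetminus F$ have volume at least $cr^3$.
\item We have $cr^2\le|\Sigma\cap B(x,r)|\le Cr^2$ and $c\rho(x,r)^2\le\Per(F;B(x,r))\le C\rho(x,r)^2$. The upper bounds do not require $x\in\Sigma$.
\item The surface $\Sigma$ has no closed component.
\item We have $\rho(x,s)\le C(s/r)^{2\gamma}\rho(x,r)$ for $s\le r$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Divergence Theorem gives $|E|\le\frac13\Per(E)$ for $E\subseteq B_1$. Comparison with $F\smallsetminus B(x,s)$ gives
$$\Per(F\cap B(x,s))\le2\int_{F\cap\partial B(x,s)}u^4+|F\cap B(x,s)|$$
for almost every $s<2r$. So $F$ satisfies the hypothesis of Lemma \ref{degiorgi}, and by symmetry so does its complement. This proves (1). The lower bounds in (2) follow from the relative isoperimetric inequality. The upper bounds follow by choosing $s\in(r,2r)$ with $\int_{\partial B(x,s)}u^4\le C\rho(x,r)^2$, as Lemma \ref{basic}(4) permits.

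If a closed component bounded a region $E$ then passing to $F\triangle E$ would lower the functional by at least $\Per(E)-|E|>0$. This proves (3). Consequently $\Sigma$ contains a point $y$ with $|y-x|=3r/4$. Put $a(r)=\Per(F;B(x,r))$. Part (2) applied to $B(y,r/4)$ gives $a(r)-a(r/2)\ge c\rho(x,r)^2\ge ca(r)$. Iterating this and using (2) again we obtain (4).
\end{proof}

\subsection{A bound on the total curvature}
Suppose $\Sigma$ meets a sphere of radius $s$, or a plane if $s=\infty$, transversally at angle $\vartheta$. The curvature vector $\vec k$ of the intersection has inner products at most $|A|$ and $1/s$ in size with the two unit normals, so that
\begin{equation}\label{slice}
|\vec k|\le(|A|+1/s)/\sin\vartheta.
\end{equation}
The next proof combines the stability argument of Schoen and Yau with a local Gauss-Bonnet estimate in the spirit of Ilmanen \cite{I2}.

\begin{lemma}\label{curvature}
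Every bubble satisfies $\int_{\Sigma\cap B_{1/4}}|A|^2\le C$.
\end{lemma}

\begin{proof}
Put $f=4\log u\ge0$ and $\hat h=e^{-f}h$. The first and second variation formulas read
\begin{equation}\label{EL}
H+\partial_Nf+\hat h=0,\qquad\int_\Sigma e^f\Big(|\nabla\varphi|^2+\big(D^2f(N,N)+\partial_N\hat h-|A|^2\big)\varphi^2\Big)\ge0.
\end{equation}
Superharmonicity gives $\Delta f\le-\frac14|Df|^2$. Since $D^2f(N,N)=\Delta f-\Delta_\Sigma f-H\partial_Nf$, we obtain
$$D^2f(N,N)+\partial_N\hat h\le-\tfrac14|\nabla f|^2-\Delta_\Sigma f+\tfrac34(H+\hat h)^2+1.$$
Let $\phi$ be a radially non-increasing cut-off function which equals $1$ on $B_{1/4}$ and is supported in $B_{1/2}$. With $\varphi=e^{-f/2}\phi$ the terms in $|\nabla f|^2$ cancel, and integration by parts yields
$$\int_\Sigma|A|^2\phi^2\le\int_\Sigma|\nabla\phi|^2-\tfrac12f\Delta_\Sigma(\phi^2)+\big(\tfrac34(H+\hat h)^2+1\big)\phi^2.$$
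We have $H^2=|A|^2+2\kappa$ and $|\Delta_\Sigma(\phi^2)|\le C(1+|A|\phi)$. Therefore
\begin{equation}\label{almost}
\tfrac14\int_\Sigma|A|^2\phi^2\le\tfrac32\int_\Sigma\kappa\phi^2+C\int_{\Sigma\cap B_{1/2}}(1+f)(1+|A|\phi).
\end{equation}

For almost every $s$ the set $\Sigma\cap\bar B_s$ is a compact surface with no closed component. Its Euler characteristic is then at most the number of its boundary curves. By Fenchel's Theorem each of these has total curvature at least $2\pi$. The Gauss-Bonnet Theorem thus gives $\int_{\Sigma\cap B_s}\kappa\le2\int_{\Sigma\cap\partial B_s}|\vec k|$. Multiply by $-(\phi^2)'(s)$ and integrate. By \eqref{slice} and the coarea formula,
$$\int_\Sigma\kappa\phi^2\le C\int_{\Sigma\cap B_{1/2}}(1+|A|\phi).$$
Finally, $\int_{\Sigma\cap B_{1/2}}(1+f)^2\le C\,\Per(F;B_{1/2})\le C$. The right hand side of \eqref{almost} is thus at most $C+C(\int|A|^2\phi^2)^{1/2}$, and the lemma follows.
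\end{proof}

\subsection{Pairs of flat surfaces}
For $\e<1/8$ we say that a bubble is \emph{$\e$-flat at $(x,r)$} if
$$x\in\Sigma\cap B_{1/8},\qquad r\le\e^2,\qquad\int_{\Sigma\cap B(x,r/\e)\smallsetminus B(x,\e r)}|A|^2\le\e.$$
Between two flat surfaces $u$ is superharmonic in a slab with almost vanishing Neumann data. This is incompatible with a strong field, as we now show.

\begin{lemma}\label{slab}
For each $\eta>0$ there is $\e>0$ with the following property. Let $F$ and $F'$ be bubbles, one containing the other, which are $\e$-flat at $(x,r)$ and $(x',r)$ respectively. If $|x-x'|\le r$ and $\theta(x,r)\ge\eta$ then $\dist(x',\Sigma)<\eta r$.
\end{lemma}

\begin{proof}
Take counterexamples with $\e_j\to0$ and normalize them at $(x_j,r_j)$. We pass to subsequences freely. The functions $u_j$ are locally bounded away from zero and converge in $L^1_{\mathrm{loc}}$ to a positive superharmonic function $u=u_\infty+I\mu$. Since $\theta_j(0,1)\ge\eta$ and $U_j(0,1)=1$ we have $\mu_j(B_{2/\eta})\ge\eta/2$, so $\mu\ne0$. Flatness, Lemmas \ref{density} and \ref{curvature} and the Cauchy-Schwarz inequality give
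\begin{equation}\label{Atozero}
\int_{\Sigma_j\cap B_\Lambda}|A|+\int_{\Sigma_j'\cap B_\Lambda}|A|\to0\quad\text{for every }\Lambda.
\end{equation}
The surfaces converge locally in the Hausdorff sense to closed sets $S\ni0$ and $S'$, and $S'$ contains a point which is not in $S$.

\medbreak
{\sc The limits are unions of planes.} Push the area measure of $\Sigma_j$ forward by $z\mapsto(z,N(z))$ and let $V$ be the limiting measure on $\R^3\times S^2$. By Lemma \ref{density}(2) the support of $V$ projects onto $S$, and $S$ has locally finite area. Let $Y$ be a smooth tangent vector field on $S^2$ and let $\varphi\in C_c^\infty(\R^3\times S^2)$. The Divergence Theorem on $\Sigma_j$ for $\varphi(z,N)Y(N)$, together with \eqref{Atozero}, gives $\int Y(\omega)\cdot D_z\varphi\,dV=0$. So $V$ is invariant under $(z,\omega)\mapsto(z+tY(\omega),\omega)$, and $S$ is a locally finite union of planes. The same holds for $S'$.

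Away from $S$ the functions $\mathbf 1_{F_j}$ converge locally uniformly to a locally constant function $\mathbf 1_F$. By Lemma \ref{density}(1) this function changes value across each plane of $S$. The same holds for $F'$ and $S'$.

\medbreak
{\sc The planes are parallel.} Suppose that planes $\Pi_1,\Pi_2\subseteq S\cup S'$ meet along a line, and let $\Pi$ be a generic plane orthogonal to that line. By \eqref{slice}, \eqref{Atozero} and the coarea formula we may assume that $\Sigma_j$ and $\Sigma_j'$ meet $\Pi$ transversally, in curves whose total curvature on bounded sets tends to zero.

Choose $z_i\in\Pi\cap\Pi_i$ lying on no other plane of $S\cup S'$. One of $\mathbf 1_F$, $\mathbf 1_{F'}$ changes value at $z_i$, so some of these curves pass through points tending to $z_i$. Such curves converge in $C^1_{\mathrm{loc}}$ to a line in $(S\cup S')\cap\Pi$, which must be $\Pi\cap\Pi_i$. For large $j$ we thus find two arcs which cross transversally. This is impossible, because $\Sigma_j$ and $\Sigma_j'$ are embedded and, as boundaries of nested sets, are tangent wherever they meet.

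\medbreak
{\sc The conformal factor is constant in a slab.} The set $S\cup S'$ consists of at least two parallel planes. Let $\Omega$ be the open slab between two consecutive ones. Let $W_j$ be the set on which $(\mathbf 1_{F_j},\mathbf 1_{F_j'})$ takes the value which $(\mathbf 1_F,\mathbf 1_{F'})$ takes on $\Omega$. Then $W_j\to\Omega$ in $L^1_{\mathrm{loc}}$ on a slightly wider slab $\Omega'$, and $W_j$ eventually contains each compact subset of $\Omega$.

Let $\phi\in C_c^\infty(\Omega')$. Integrating $|D\log u_j|^2\le-\Delta\log u_j$ against $\phi^2$ over $W_j$ gives
$$\int_{W_j}\phi^2|D\log u_j|^2\le4\int_{W_j}|D\phi|^2+2\int_{\Sigma_j\cup\Sigma_j'}\phi^2|\partial_N\log u_j|.$$
By the rescaled form of \eqref{EL} we have $4|\partial_N\log u_j|\le|H|+r_j$, so the last term tends to zero. Hence $\int_\Omega\phi^2|D\log u|^2\le4\int_\Omega|D\phi|^2$. Logarithmic cut-off functions in the two unbounded directions show that $u$ is constant on $\Omega$.

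The mean of $|\cdot-y|^{-1}$ over $\Omega\cap B_\Lambda$ is at most $C/(\Lambda+|y|)$ for large $\Lambda$, so the mean of $I\mu$ tends to zero. The constant is therefore $u_\infty$, which contradicts $\mu\neq0$.
\end{proof}

\section{Volume estimates for the exterior region}\label{sec-volume}

Until Proposition \ref{volume} the function $u$ is smooth and admissible, with trapped region $K$.

\subsection{A sweepout of the exterior region}
We shrink a large ball onto $K$ by local replacements, as in Birkhoff's curve shortening. The measure $\lambda$ below records where area is lost. It is a discrete analogue of the measure $H_g\,\mathrm{dvol}_g$ swept out by a mean convex flow; compare with \cite{Wh}.

\begin{lemma}\label{sweepout}
For each $\delta>0$ there are outward minimizing sets $E_0\supseteq\dots\supseteq E_J\supseteq K$ and a finite measure $\lambda$ such that:
\begin{enumerate}
\item $E_0\supseteq B_{1/\delta}$, $|E_j\smallsetminus E_{j+1}|\le\delta$ and $|E_J\smallsetminus K|\le\delta$;
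\item $\Per(E_k)\le\Per(F)+\lambda(B(x,r+\delta))$ whenever $F\triangle E_k\subseteq B(x,r)$;
\item $\lambda(\{x\,|\,\bar B(x,\delta)\subset O\})\le\Per(O)$ for every smooth bounded open set $O$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_0\supset K$ be a large ball. It is outward minimizing because its complement is foliated by mean convex spheres. Cover $\bar E_0$ by finitely many open balls whose radii and volumes are less than $\delta$. Since $\partial K$ is a smooth minimal surface, we may take them so small that $K$ minimizes perimeter in each. List them cyclically as $D_0,D_1,\dots$, with centers $z_j$. Let $E_{j+1}$ minimize perimeter among the sets $E$ with $(E_j\smallsetminus D_j)\cup K\subseteq E\subseteq E_j$.

By \eqref{outward} and induction, $E_{j+1}$ is outward minimizing. It also minimizes perimeter in $D_j$ with no constraint. Indeed, by \eqref{submod} the perimeter of a competitor does not increase when we take its union with $K$ and then intersect with $E_j$. By compactness of minimizers \cite{Si1} the set $\bigcap E_j$ minimizes perimeter in each of the balls. It is thus bounded by a smooth closed minimal surface, and so it equals $K$ up to a null set. This gives (1) for large $J$. Define
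$$a_j=\Per(E_j)-\Per(E_{j+1})\ge0,\qquad\lambda=\sum_{j<J}a_j\delta_{z_j}+\Per(E_J;\,\cdot\,).$$

In (2) we may assume $F\subseteq E_k$, by \eqref{outward}. For $j\ge k$ apply \eqref{submod} to $F\cup E_{j+1}$ and $E_j$. Their intersection contains $E_{j+1}$, and so
$$\Per(F\cup E_j)-\Per(F\cup E_{j+1})\le a_j.$$
The left hand side vanishes unless $D_j$ meets $B(x,r)$. Sum over $k\le j<J$, and note that $\Per(F\cup E_J)\le\Per(F)+\Per(E_J;B(x,r+\delta))$.

For (3), the difference $\Per(O\cap E_j)-\Per(O\cap E_{j+1})$ is non-negative by \eqref{outward}, and it equals $a_j$ if $\bar D_j\subset O$. Sum over $j$, and use $\Per(O\cap E_0)\le\Per(O)$ and $\Per(O\cap E_J)\ge\Per(E_J;O)$.
\end{proof}

Since $K$ is outward minimizing, comparison with $K\cup B(y,s)$ shows that Lemma \ref{degiorgi} applies to $\R^3\smallsetminus K$. So $|B(y,r)\smallsetminus K|\ge cr^3$ for $y\notin K$. If $\delta$ is small in terms of $r$ and a bound on $|y|$, part (1) then provides $j$ with
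\begin{equation}\label{divide}
|B(y,r)\cap E_j|\ge cr^3\quad\text{and}\quad|B(y,r)\smallsetminus E_j|\ge cr^3.
\end{equation}

\subsection{Decay under subdivision}
For a cube $Q$ with center $x_Q$ and side $\ell_Q$ let $U_Q,\theta_Q,\rho_Q$ be the values at $(x_Q,\ell_Q)$. With $\gamma$ as in Lemma \ref{density} put
$$w(Q)=\rho_Q^3\,\theta_Q^\gamma,\qquad B_Q=B(x_Q,40\ell_Q).$$

\begin{lemma}\label{decay}
There is a universal integer $p\ge2$ with the following property. Divide a cube $Q$ into $p^3$ equal cubes and let $\mathcal T$ consist of those not contained in $K$. If $\delta$ is small enough, depending on $Q$, then
$$\sum_{T\in\mathcal T}w(T)\le\tfrac12w(Q)+C\rho_Q\,\lambda(B_Q).$$
\end{lemma}

\begin{proof}
We choose universal constants $q$, $\e$, $k_0$ and $\sigma$, in this order, and set $p=q^{k_0}$. Normalize at $(x_Q,20\ell_Q)$, so that $B_Q=B_2$ and $\rho_Q$ is comparable to $1$. If $\lambda(B_2)\ge\sigma^3$ the claim follows from Lemma \ref{basic}(2). So assume $\lambda(B_2)<\sigma^3$.

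\medbreak
{\sc Replacing the sweepout by bubbles.} We penalize the distance from $E_j$, much as in \cite{AlTW}. Let $\varphi_\sigma$ be a standard mollifier and put $h_j=\sigma^2\varphi_\sigma*(1-2\cdot\mathbf 1_{E_j})$. Then $h_j\le h_{j+1}$ and $|h_j|+|Dh_j|\le C\sigma\le1$. Let $F_j$ minimize $\Per(F)+\int_Fh_j$ among the sets which agree with $E_j$ outside of $B_1$. By \eqref{submod} and $h_j\le h_{j+1}$, the set $F_j\cap F_{j+1}$ solves the same problem as $F_{j+1}$. We may therefore take the bubbles $F_j$ to be nested.

By \eqref{outward} and Lemma \ref{basic}(4) the Euclidean perimeter of $E_j$ in $B_2$ is at most $C$. Hence $\|\varphi_\sigma*\mathbf 1_{E_j}-\mathbf 1_{E_j}\|_{L^1(B_1)}\le C\sigma$. Lemma \ref{sweepout}(2) now gives
$$\sigma^2\big(|F_j\triangle E_j|-C\sigma\big)\le\int_{F_j}h_j-\int_{E_j}h_j\le\Per(E_j)-\Per(F_j)\le\sigma^3,$$
so that $|F_j\triangle E_j|\le C\sigma$. Let $\sigma$ be small in terms of $p$. By \eqref{divide}, for each $T\in\mathcal T$ one of the surfaces $\partial F_j\cap B_1$, which we call $\Sigma_T$, contains a point $x_T\in B_{1/8}$ within distance $\ell_T$ of $T$.

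\medbreak
{\sc One generation.} For $0\le k\le k_0$ the cubes of generation $k$ are obtained by dividing $Q$ into cubes of side $\ell_k=q^{-k}\ell_Q$. Call $k$ \emph{bad} for $T$ if $\Sigma_T$ is not $\e$-flat at $(x_T,3\ell_k)$. By Lemma \ref{curvature} each $T$ has at most $N_0$ bad generations, where $N_0$ depends only on $\e$. As in the quantitative stratification of Cheeger and Naber \cite{CN}, we sort $\mathcal T$ into classes according to the set of bad generations.

Fix a class $\mathcal T'$, a generation $k<k_0$ which is not bad for it, and a cube $P$ of generation $k$ containing some $T\in\mathcal T'$. Let $P'$ run over the cubes of generation $k+1$ in $P$ which contain a member of $\mathcal T'$. We claim that, for $\e$ small in terms of $q$,
\begin{equation}\label{onestep}
\sum w(P')\le Cq^{-\gamma}w(P)
\end{equation}
with $C$ independent of $q$.

Suppose first that $\theta_P\le1/q$. Lemma \ref{basic}(3) gives $\rho_{P'}\le C\rho_P/q$. For $x\in P'$ we have $\theta_{P'}\le CU_P^{-1}\ell_{k+1}\int|x-y|^{-2}d\mu(y)$, and the mean of $|x-y|^{-2}$ over $x\in P$ is at most $C(\ell_k+|x_P-y|)^{-2}$. So the mean of $\theta_{P'}$ over all $q^3$ subcubes is at most $C\theta_P/q$. Jensen's inequality gives \eqref{onestep}.

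Suppose next that $\theta_P>1/q$. Choose $\e$ from Lemma \ref{slab} with $\eta=c/q$. Every $T'\in\mathcal T'$ inside $P$ has $|x_{T'}-x_T|\le3\ell_k$, and so $\dist(x_{T'},\Sigma_T)\le\ell_{k+1}$. Each $P'$ is thus within distance $2\ell_{k+1}$ of a point $y_{P'}$ of the single surface $\Sigma_T$. The balls $B(y_{P'},\ell_{k+1})$ have bounded overlap and lie in $B(x_T,6\ell_k)$. Parts (2) and (4) of Lemma \ref{density} give
$$\sum\rho_{P'}^2\le C\rho_P^2\quad\text{and}\quad\rho_{P'}\le Cq^{-2\gamma}\rho_P.$$
Hence $\sum w(P')\le Cq^{-2\gamma}\rho_P^3\le Cq^{-\gamma}w(P)$, which is \eqref{onestep}.

\medbreak
{\sc All generations.} Fix $q$ so that the factor in \eqref{onestep} is at most $\frac12$. At bad generations the same inequality holds with some factor $C_q\ge1$, by Lemma \ref{basic}(2). There are at most $(k_0+2)^{N_0}$ classes. Therefore
$$\sum_{T\in\mathcal T}w(T)\le(k_0+2)^{N_0}(2C_q)^{N_0}2^{-k_0}w(Q),$$
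and it remains to take $k_0$ large.
\end{proof}

\subsection{The proof of Theorem \ref{thm-volume}}

\begin{proposition}\label{volume}
Let $u$ be admissible and let $G\subseteq M\cap B(o,r)$ be measurable. If $\int_0^rU(x,s)^2ds\le L$ for all $x\in G$ then $\int_G(u-1)^6\le Cm^2L$.
\end{proposition}

\begin{proof}
By Proposition \ref{structure}, Lemma \ref{basic}(5) and exhaustion we may assume that $u$ is smooth. We may also assume $G\ne\emptyset$, so that $r\le L$. Consider nested grids of half-open cubes with sides $rp^{-k}$, $k\ge0$. A \emph{top cube} is a maximal cube among those which meet $G$ and have $U_Q\ge2$. At points of $G$ lying in no top cube we have $u\le C$. By Lemma \ref{basic}(6) these points contribute at most $C\min\{m,r\}^3\le Cm^2L$.

By Lemma \ref{basic}(6), the coarea formula and the Cauchy-Schwarz inequality there is $t\in(\frac1{200},\frac1{100})$ such that $O=\{u>1+t\}$ is smooth and
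$$|O|\le Cm^3,\qquad\Per(O)\le Cm^2.$$
For a top cube $Q$ we have $U(x_Q,80\ell_Q)\ge1+\frac1{80}$, and so $B(x_Q,80\ell_Q)\subset O$. We claim that
\begin{equation}\label{tops}
\sum_{Q\text{ top}}\rho_Q^3\le Cm^2L.
\end{equation}
Top cubes of side less than $r$ have $U_Q\le C$ by maximality. They contribute at most $C|O\cap B(o,3r)|\le Cm^2L$. There are at most $C$ top cubes of side $r$, and each has $\rho_Q\le CL$ by hypothesis. For such a cube \eqref{divide}, the relative isoperimetric inequality and \eqref{outward} give $c\rho_Q^2\le\Per(E_j;O)\le\Per(O)\le Cm^2$. This proves \eqref{tops}.

Let $\mathcal Q$ consist of the cubes which meet $G$ and lie in a top cube. The identity
$$u(x)^6=U(x,\ell)^6+6\int_0^\ell U(x,s)^6\,\theta(x,s)\,\frac{ds}s$$
and the inequality $\theta\le\theta^\gamma$ show that the integral of $u^6$ over the rest of $G$ is at most $C\sum_{\text{top}}\rho_Q^3+C\sum_{\mathcal Q}w(Q)$.

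Let $\mathcal Q'$ be the finite family of cubes in $\mathcal Q$ whose side exceeds some positive number. Take $\delta$ so small that Lemma \ref{decay} applies to all of them and that Lemma \ref{sweepout}(3) gives $\lambda(\bigcup_{\mathcal Q'}B_Q)\le\Per(O)$. Summing Lemma \ref{decay} over $\mathcal Q'$ yields
$$\tfrac12\sum_{\mathcal Q'}w(Q)\le\sum_{Q\text{ top}}\rho_Q^3+C\int\sum_{Q\in\mathcal Q',\ y\in B_Q}\rho_Q\ d\lambda(y).$$
Fix $y$, and choose a point $x\in G$ in a smallest cube of the inner sum. For each side $\ell$ this sum contains at most $C$ cubes, each with $\rho_Q\le C\rho(x,\ell)$. The inner sum is thus at most $C\int_0^rU(x,s)^2ds\le CL$. We conclude that $\sum_{\mathcal Q'}w(Q)\le Cm^2L$ for every such $\mathcal Q'$, which completes the proof.
\end{proof}

To deduce Theorem \ref{thm-volume} define $r\le L$ by $\int_0^rU(o,s)^2ds=L$. Then $G\subseteq B(o,r)$. For $x\in G$ the integral of $U(x,s)^2$ over $s\le|x-o|$ is at most $L$, while $U(x,s)\le2U(o,s)$ for $s\ge|x-o|$. So Proposition \ref{volume} applies with $5L$ in place of $L$. The volume bound follows from $u^6\le1+C(u-1)+C(u-1)^6$ and $\int_{B(o,L)}(u-1)\le CmL^2$. \qed

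\section{The intrinsic flat limit}\label{sec-IF}

\subsection{A review of the intrinsic flat distance}
We use the integral currents of \cite{AK}. The distance $d_{\mathcal{IF}}$ of \cite{SW} is the infimum of $\mathbf M(S)+\mathbf M(T)$ over all distance preserving embeddings of the two spaces into a common complete metric space and all ways of writing the difference of the two image currents as $S+\partial T$. For continuous Riemannian metrics the mass $\mathbf M$ is the volume. By Theorem \ref{thm-cells} and \eqref{high} the space $\V_{n,R}$ is the interior of a complete manifold with smooth boundary. The slicing theorem of \cite{AK} therefore shows that $\B_n$ and $\B$ are integral current spaces for almost every $L$.

The following is a variant of the estimate of Lakzian and Sormani \cite{LaS} which allows restricted distances.

\begin{lemma}\label{filling}
Let $X_1,X_2\subseteq\R^3$ be open sets with distances $d_1,d_2$ which agree locally with those of continuous metrics $g_1,g_2$, and suppose that both are integral current spaces. Let $W\subset X_1\cap X_2$ be compact with Euclidean perimeter $|\partial^*W|<\infty$. If $g_1,g_2\le\Lambda^2\geucl$ near $W$ and $|d_1-d_2|<\eta$ on $W\times W$ then
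$$d_{\mathcal{IF}}(X_1,X_2)\le\Vol_{g_1}(X_1\smallsetminus W)+\Vol_{g_2}(X_2\smallsetminus W)+(1+\Lambda)^4\,\eta\,\big(|W|+|\partial^*W|\big).$$
\end{lemma}

\begin{proof}
On $X_1\sqcup X_2$ define the distance from $x\in X_1$ to $y\in X_2$ to be $\inf_{z\in W}(d_1(x,z)+\eta+d_2(z,y))$. Embedding this metric space in $\ell^\infty$ gives distance preserving maps $\iota_1,\iota_2$ with $\|\iota_1-\iota_2\|=\eta$ on $W$. The map $(x,t)\mapsto(1-t/\eta)\iota_1(x)+(t/\eta)\iota_2(x)$ is locally $(1+\Lambda)$-Lipschitz on $W\times[0,\eta]$. Let $T$ be the image of this product. Then $S$ consists of the images of $X_1\smallsetminus W$, $X_2\smallsetminus W$ and $\partial^*W\times[0,\eta]$.
\end{proof}

\subsection{Distance and volume estimates}
We adopt the setting of Theorem \ref{thm-main}. From now on constants may depend on the sequence and on $L$.

\begin{lemma}\label{distances}
We have $d_n\ge(1-o(1))d$ uniformly. If $x_n\to x$ and $y_n\to y$ are regular, with $x,y\in B_R$, then they eventually lie in $\V_{n,R}$ and $d_n(x_n,y_n)\to d(x,y)$. If $\B=B_R$, the same holds for the length distance of $\B_n$.
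\end{lemma}

\begin{proof}
The lower bound follows from $u_n\ge u-o(1)$. By Lemma \ref{rays} the supremum of $(u_n-u)_+$ over the segments $[x_n,z]$ and $[z,y_n]$ tends to zero in $L^1_{\mathrm{loc}}$ as a function of $z$. So it tends to zero along some sequence $z_n\to(x+y)/2$. By \eqref{high} the resulting broken segments lie in $\V_{n,R}$, and their $g_n$-lengths tend to the $g$-length of $[x,y]$. Now take an almost minimizing polygonal path from $x$ to $y$ in $B_R$ and approximate its vertices by regular sequences. This gives the upper bound.

Any sequence of points on the paths just constructed has a regular subsequence with limit in $B_R$. If $\B=B_R$, what we have proven shows that these paths eventually lie in $\B_n$.
\end{proof}

\begin{lemma}\label{L6}
We have $\int_{\B_n}|u_n-u|^6\,dx\to0$.
\end{lemma}

\begin{proof}
Fix $r\le\min\{r_0,1\}$ and a maximal $r/2$-separated set $\{x_i\}$ in $B(o,L+1)$. For large $n$ the sets $G_i=\B_n\cap B(x_i,r/2)$ cover $\B_n$. Write $u_n=av$ on $B(x_i,r)$ as in Lemma \ref{localize}, with $\frac12\le a\le C$. By Section \ref{proofcells} the set $G_i$ lies in the exterior region of $v$.

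Let $x\in G_i$, let $U^v$ be the function $U$ associated to $v$, and put $s_0=\min\{|x-o_n|,r/2\}$. A path of $g_n$-length less than $L$ joins $x$ to $o_n$, and it stays in $B(x_i,r)$ until it first reaches $\partial B(x,s_0)$. Hence $\int_0^{s_0}U^v(x,s)^2ds\le4L$. For $s_0<s\le r/2$ we have $U^v(x,s)\le v(o_n)\le2u_n(o_n)\le C$. Proposition \ref{volume} gives
$$\int_{G_i}|u_n-a|^6\le C\,\theta_n(x_i,r)^2\,r^2.$$
By Lemmas \ref{localize} and \ref{pointwise} we have $\limsup_n\sup_{B(x_i,r)}|a-u|\le\omega(r)$, where $\omega(r)\to0$ as $r\to0$. So
$$\limsup_{n\to\infty}\int_{\B_n}|u_n-u|^6\le C\omega(r)^6+C\sum_i\theta(x_i,r)^2r^2.$$
On the disjoint balls $B(x_i,r/4)$ we have $\theta(x_i,r)\le Cr\int|x-y|^{-2}d\mu(y)$. Since the convolution of $|x|^{-2}$ with itself is a multiple of $|x|^{-1}$,
$$\sum_i\theta(x_i,r)^2r^2\le Cr\int_{\R^3}\Big(\int\frac{d\mu(y)}{|x-y|^2}\Big)^2dx=Cr\int I\mu\,d\mu.$$
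The last integral is finite because $u$ is bounded. Let $r\to0$.
\end{proof}

\subsection{The proof of Theorem \ref{thm-main}}
Fix $\tau>0$ and a smooth compact domain $W\subset\B$ with $\Vol_g(\B\smallsetminus W)<\tau$. We first remove the wells from $W$ by cutting along a level set, as in \cite{DS, ATW}. We claim there are compact sets $W_n\subseteq W$ with
\begin{equation}\label{Wn}
|W\smallsetminus W_n|\to0,\qquad|\partial^*W_n|\le|\partial W|+1,\qquad\sup_{W_n}|u_n-u|\to0.
\end{equation}
Given $\e>0$ choose a smooth $\tilde u$ with $|\tilde u-u|\le\e$. The sets $Y_n=W\cap\{2\e<u_n-\tilde u<3\e\}$ have $|Y_n|\to0$, and Lemma \ref{basic}(6) gives $\int_{Y_n}|D(u_n-\tilde u)|\to0$. By the coarea formula there are regular values $t_n\in(2\e,3\e)$ whose level sets in $W$ have area tending to zero. The sets $W\cap\{u_n-\tilde u\le t_n\}$ have the first two properties, and $|u_n-u|\le4\e$ on them for large $n$. A diagonal argument gives \eqref{Wn}.

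Every sequence $x_n\in W_n$ has a regular subsequence. Lemma \ref{distances} therefore shows that $W_n\subset\B_n$ for large $n$, and that $d_n-d\to0$ uniformly on $W_n\times W_n$. If $\B=B_R$, the same is true of the length distance of $\B_n$.

The lemma also gives $\B_n\subseteq\{d(o,\cdot)<L+o(1)\}$. The level set $\{d(o,\cdot)=L\}$ is null, since the Lipschitz function $d(o,\cdot)$ has gradient of norm at least $1$ almost everywhere. Thus $|\B_n\smallsetminus\B|\to0$. Together with \eqref{Wn} and Lemma \ref{L6} this gives
$$\limsup\Vol_{g_n}(\B_n\smallsetminus W_n)\le\tau,\qquad\Vol_{g_n}(W_n)\to\Vol_g(W).$$
Lemma \ref{filling} now shows that $\limsup d_{\mathcal{IF}}(\B_n,\B)\le2\tau$. Both claims follow as $\tau\to0$. \qed

\section{Outermost minimal surfaces}\label{sec-outermost}

It remains to show that a large minimal surface cannot be held in place by many small sources. The following lemma bounds the force which one source exerts on a surface.

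\begin{lemma}\label{force}
For a closed connected embedded surface $\Sigma$ and $y\notin\Sigma$ we have
$$\Big|\int_\Sigma N\,\partial_N|x-y|^{-1}\Big|\le C\int_\Sigma|A|^2$$
with a universal constant $C$.
\end{lemma}

\begin{proof}
Put $r=|x-y|$ and $b=\partial_Nr$. On $\Sigma$ we have $|\nabla r|^2=1-b^2$, $\nabla(rb)=rA\nabla r$ and $\nabla^2r=r^{-1}(\mathrm{Id}-dr\otimes dr)-bA$. The tensor $H\,\mathrm{Id}-A$ is divergence-free by the Codazzi equations. A direct computation then gives
$$\mathrm{div}_\Sigma\Big((H\,\mathrm{Id}-A)\nabla r-\frac br\nabla r\Big)=\frac b{r^2}-\frac{3b^3}{r^2}+\frac{2Hb^2}r-2\kappa b.$$
Multiply by $N$ and integrate by parts. We obtain $|\int Nb/r^2|\le C\int(|A|^2+b^2/r^2)$, and \eqref{simon1} completes the proof.
\end{proof}

\subsection*{The proof of Theorem \ref{thm-outermost}}
Suppose that, along a subsequence, $\Sigma_n$ bounds a maximal cell of $g_n$ of diameter at least $r_0$. These surfaces satisfy \eqref{cellbounds}. They stay in a bounded set by Corollary \ref{hoop} and Lemma \ref{pointwise}, because $\theta(x,r)\to0$ as $|x|\to\infty$. By Allard's compactness theorem \cite{Si1} we may assume that they converge to an integral varifold $V$. We may also assume that they converge in the Hausdorff sense to a connected set $S$ of positive diameter.

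By \eqref{simon2} the lower density of $V$ is at least $c$ at all but finitely many points of $S$. Hence $S$ is the support of $V$ and has finite area. Since $u$ is smooth, $\mu(S)=0$. It follows that
\begin{equation}\label{Jn}
\int J_n\,d(\mu_n-\mu)\to0
\end{equation}
whenever the functions $J_n$ are uniformly bounded and, outside of each fixed neighborhood of $S$, eventually uniformly Lipschitz.

Let $X$ be a smooth compactly supported vector field. For $y\notin\Sigma_n$ consider the two functions
$$\int_{\Sigma_n}(X\cdot N)\,\partial_N|x-y|^{-1}\qquad\text{and}\qquad\int_{\Sigma_n}\mathrm{sgn}(u_n-u)\,|x-y|^{-1}.$$
The surface $\Sigma_n$ is null for both $\mu_n$ and $\mu$. The second function is bounded by \eqref{simon1}. So is the first, by Lemma \ref{force} and $|X(x)-X(y)|\le C|x-y|$. Thus \eqref{Jn} gives
$$\int_{\Sigma_n}(X\cdot N)\,\partial_N(u_n-u)\to0\quad\text{and}\quad\int_{\Sigma_n}|u_n-u|\to0.$$
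Interpolation with the $L^4$-bound in \eqref{cellbounds} gives $\|u_n-u\|_{L^2(\Sigma_n)}\to0$. Minimality of $\Sigma_n$ means that $u_nH+4\partial_Nu_n=0$, and $H$ is bounded in $L^2(\Sigma_n)$. Therefore
$$\int_{\Sigma_n}(uH+4\partial_Nu)\,X\cdot N\to0.$$
This integral is the first variation of $g$-area along $u^{-3}X$. So $V$ is stationary for $g$.

Consider the level set flow in $(\R^3,g)$ of a large mean convex ball containing $S$. By Ilmanen's inclusion theorem \cite[Section 10]{I1} it contains the support of the stationary varifold $V$ at all times. By White's theorem \cite[Theorem 11.1]{Wh} the intersection of its time slices is empty or is bounded by smooth closed minimal surfaces. Hence $S$ lies in the trapped region $K$ of $g$. A thin tubular neighborhood of $K$ has connected complement, so for large $n$ it contains both $\Sigma_n$ and the cell which $\Sigma_n$ bounds. Since this applies to every subsequence, the theorem follows. \qed

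\end{document}
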